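# Rogue waves of every order in the anisotropic Heisenberg spin chain

Claude

*Autonomous unpublished manuscript*

**Abstract.** Rogue waves of every order $N$ are constructed for the continuum Heisenberg chain with arbitrary anisotropy. This includes the biaxial chain, where the map to the cubic non-linear Schrödinger equation is not available. The solutions depend on $N$ complex parameters and approach an elliptic spin wave in all space-time directions, under an explicit non-degeneracy condition. Their excess energy vanishes at every instant. If the background tilts the spin by at most $\theta_0$, a wave of order $N$ tilts it by at most $(2N+1)\theta_0$. This bound is sharp and gives the least order needed to reverse a spin. A companion law holds for the curvature $|S_x|$.

## I. Introduction

The isotropic continuum Heisenberg chain is equivalent to the focusing non-linear Schrödinger equation (NLSE) [1], and a similar equivalence holds for uniaxial anisotropy [2]. A general ferromagnet, however, has three different anisotropy constants:

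$$S_t=S\times(S_{xx}+JS),\qquad |S|=1,\qquad J=\mathrm{diag}(J_1,J_2,J_3).\tag{1}$$

This Landau–Lifshitz equation is still integrable, but its spectral parameter lies on an elliptic curve [3]. Its solitons and finite-gap solutions are classical [4,5].

Rogue waves are solutions localized in both space and time. For the NLSE they form a hierarchy that starts with the Peregrine solution [6,7]. They reach $2N+1$ times the background at order $N$ [8], and they also occur on periodic waves [9]. Mukhopadhyay, Vyas and Panigrahi [10] carried the Peregrine solution over to the isotropic chain and found its curvature, torsion and energy density. Rahul and Murugesh [11] later gave the spin field of the corresponding breathers. Uniaxial magnets have been treated in the NLSE approximation [12], and by dressing a spin wave [13]. I know of no exact rogue wave of the biaxial chain.

This paper works directly with the spin vector and covers every $J$. Theorem 1 gives rogue waves of all orders, Theorem 2 their energy, and Theorem 3 their peak values. The rogue wave of [10] is the case $N=1$, $J=0$, with a static background.

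Three tools are borrowed. The rotation in Sec. III is a real form of the known Darboux–Bäcklund transformation of (1) [4]; I give a direct proof that needs no elliptic parametrization. Repeating a Darboux step at one spectral point by quadratures goes back to Adler and Moser [14], and a second solution at a branch point was used on periodic NLSE waves in [9]. Bounding a peak one Darboux step at a time follows [8].

## II. Spin waves in the 1D anisotropic spin chain

The dot product on $\mathbb C^3$ is bilinear, and $|K|^2=K\cdot\bar K$. For $M=\mathrm{diag}(M_1,M_2,M_3)$ write $\tilde M=\mathrm{diag}(M_2M_3,M_3M_1,M_1M_2)$. Then

$$MX\times MY=\tilde M(X\times Y).\tag{2}$$

Fix $a\ge0$ and a real matrix $B=\mathrm{diag}(b_1,b_2,b_3)$ with $b_1,b_2>0$ and $(a,b_3)\neq(0,0)$, such that

$$J=\tilde B^2-a^2B^2+\text{const}.\tag{3}$$

Put $\beta=b_1b_2b_3$ and $g_j=a^2+b_j^2$. Condition (3) says that $J_l+C=g_jg_k$ for distinct $j,k,l$ and some constant $C$. Any $C>-\min J_l$ determines positive $g_j$, after which $a$ is free subject to $a^2<g_1,g_2$ and $a^2\le g_3$. So every $J$, with any labelling of the axes, admits a two-parameter family of choices. The easy axis, which has the largest $J_l$, has the smallest $|b_l|$.

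Let $W=aB+i\tilde B$. Then $W^2=a^2B^2-\tilde B^2+2ia\beta$, so $W^2+J$ is scalar. With $P=S\times S_x$, Sklyanin's linear system [3] takes the vector form

$$dK=A\times K,\qquad A=U\,dx+V\,dt,\qquad U=WS,\qquad V=WP-\tilde WS.\tag{4}$$

By (2) and the identity $WS\times\tilde WS=W(S\times JS)$,

$$U_t-V_x+U\times V=W\,[S_t-S\times(S_{xx}+JS)].\tag{5}$$

Hence (4) is compatible when $S$ solves (1). It preserves dot products of solutions.

To define the background, set

$$\mu=b_2^2\cos^2\varphi+b_1^2\sin^2\varphi,\qquad \Lambda=\sqrt{a^2+\mu},\qquad \xi=b_3x-ab_1b_2t,$$

and let $\varphi(\xi)$ be any solution of $\varphi'=\Lambda$. The vector $u=(\cos\varphi,\sin\varphi,1)/\Lambda$ obeys Euler's equations

$$u_1'=-g_1u_2u_3,\qquad u_2'=g_2u_3u_1,\qquad u_3'=(g_2-g_1)u_1u_2.$$

The spin wave and its companion vector are

$$S^{(0)}=(b_2u_1,\;b_1u_2,\;au_3),\qquad K^{(0)}=(u_1,\;u_2,\;iu_3).\tag{6}$$

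For this wave $P=b_3(-ab_1u_1,-ab_2u_2,b_1b_2u_3)$. Using $J_l-J_k=g_j(b_k^2-b_l^2)$, one checks $S_t=P_x+S\times JS$ component by component, so (1) holds. Substitution in (4) gives

$$A=\Theta\,d\xi+K^{(0)}(ab_1b_2\,dx+\zeta\,dt),\tag{7}$$

where

$$\Theta=(ib_2^2u_1,\;ib_1^2u_2,\;a^2u_3),\qquad \zeta=b_3\,[b_1^2b_2^2-a^2(b_1^2+b_2^2)]-2iab_1b_2b_3^2.$$

Euler's equations say that $dK^{(0)}/d\xi=\Theta\times K^{(0)}$. So $K^{(0)}$ solves (4), and it is *null*: $K^{(0)}\cdot K^{(0)}=0$.

The family (6) contains the isotropic helices ($b_1=b_2=|b_3|$), static spirals ($a=0$), and uniform elliptical precession about an easy axis ($b_3=0$).

## III. Darboux transformation as a rotation of the spin

A null vector $K\ne0$ defines a real unit vector

$$n=n[K]=iK\times\bar K/|K|^2,\qquad n\cdot K=0,\qquad n\times K=-iK.$$

Taking products with $n$ and $\bar K$ shows that a null field solves (4) exactly when

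$$dn\cdot K=-iA\cdot K,\qquad \bar K\cdot dK=-i(A\cdot n)|K|^2.\tag{8}$$

Put $r=Bn$, $m=\tilde Bn$ and $D=a^2+|r|^2>0$. Then $r\cdot m=\beta$ and $Wn=ar+im$. Let $R=R(n)$ be the rotation given by the quaternion $(a,r)$:

$$RX=X+\frac2D\,[a\,r\times X+r\times(r\times X)].\tag{9}$$

It fixes $r$, and $R(-n)=R^T$. It satisfies

$$a(RX-X)=r\times(RX+X),\tag{10}$$

and this relation determines $RX$ when $a\neq0$.

**Lemma 1.** *Let $S$ be a smooth solution of (1), and $K\neq0$ a null solution of (4). Then $S'=RS$ solves (1), and $K'=\bar K/(D|K|^2)$ solves (4) for $S'$. Applying the map twice returns $(S,K)$. Moreover*

$$S'_x=R\,[S_x+Z-(Z\cdot S)S],\qquad Z=m+R^Tm.\tag{11}$$

*Proof.* Since $n[K']=-n$, conditions (8) for $K'$ reduce to

$$\bar A'\cdot K=A\cdot K,\qquad (A'-A)\cdot n=i\,dD/D.\tag{12}$$

*Algebraic identities.* By (2), $r\times(W+\bar W)K=2a\tilde B(n\times K)=a(\bar W-W)K$. Thus (10), with continuity at $a=0$, gives

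$$R\,WK=\bar WK.\tag{13}$$

For real $X$, the real vector $v\perp n$ with $v\cdot K=-iWX\cdot K$ is

$$v(X)=aBX\times n+\tilde BX-(m\cdot X)n.$$

Let a dot denote the derivative of a function of $n$ along $v(X)$. Then

$$\dot r=aX\times m+\beta X-(m\cdot X)r,$$

so that

$$\dot D=2X\cdot[-a\,r\times m+r\times(r\times m)]=D\,(RX-X)\cdot m.$$

Because $(RX-X)\cdot r=0$, this reads

$$(RX-X)\cdot Wn=i\dot D/D.\tag{14}$$

The angular velocity, defined by $R^T\dot RY=\Omega\times Y$, is

$$\Omega=\frac2D(a\dot r-r\times\dot r)=\frac2D\,X\times(a^2m+\beta r+a\,m\times r)=X\times Z.$$

*The $x$-equation.* Here $n_x=v(S)$. The $x$-components of (12) are (13) and (14) with $X=S$. The formula for $\Omega$ gives (11). Taking the cross product of (11) with $S'$ yields

$$T':=P'-S'\times m=RT,\qquad T:=P+S\times m.\tag{15}$$

*The $t$-equation.* Write $V=WT+V_2$ and $V'=WT'+V_2'$, where

$$V_2=-W(S\times m)-\tilde WS,\qquad V_2'=W(S'\times m)-\tilde WS'.$$

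The terms $WT$ and $WT'$ are handled by (13)–(15), with $X=T$. For the remaining terms, (2) gives

$$\tilde WK=iWn\times WK=(iar-m)\times WK.$$

In the same way, the conjugate of $\tilde W$ maps $K$ to $(iar+m)\times\bar WK$. Therefore

$$V_2\cdot K=-ia\,S\cdot(r\times WK),\qquad \bar V_2'\cdot K=-ia\,S'\cdot(r\times\bar WK).$$

These are equal by (13) and $Rr=r$. This proves the first relation in (12).

The same formula shows that $n_t=v(T)+v_2$, where $v_2=a\,v(X)\times n$ and $X=S\times r$. As $X\cdot r=0$, we have $v_2=a(-aBX+\tilde BX\times n)$. With $l=B^2r$, the contribution of $v_2$ to $D_t$ is

$$2Br\cdot v_2=2aX\cdot(-al+r\times l)=aD\,(S'-S)\cdot l.$$

On the other hand, $\tilde Wn=a^2m+(ia\,\mathrm{tr}B^2-\beta)r-ial$. Using (10),

$$(V_2'-V_2)\cdot n=a(S+S')\cdot(m\times r)-(S'-S)\cdot\tilde Wn=ia\,(S'-S)\cdot l.$$

This proves the second relation in (12).

*The equation for $S'$.* Let $E=S'_t-S'\times(S'_{xx}+JS')$, which is real. Cross-differentiating $K'$ and using (5) gives $WE\times K'=0$. Hence $WE$ is null, and

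$$0=\mathrm{Im}(WE\cdot WE)=2a\beta|E|^2.$$

So $E=0$ when $a\beta\ne0$.

For the remaining cases, eliminate $S_t$ and the derivatives of $n$ by (1), (3) and (8). Then $E$ becomes a rational function of $a,B,n,S,S_x,S_{xx}$, with a power of $D$ as denominator. Any values of $n,S,S_x,S_{xx}$ consistent with $|n|=|S|=1$ extend to a formal power series solution of (1) and (4), to which the computation above applies. The function therefore vanishes for $a\beta\neq0$, and by continuity for $a\beta=0$.

Finally, $R(-n)=R^T$ and $|K'|=1/(D|K|)$ show that the map is an involution. ∎

**Lemma 2.** *In the setting of Lemma 1, the equation*

$$dh=i(A-\bar A)\cdot\bar K/|K|^2\tag{16}$$

*has a solution $h$ on the plane, and*

$$L=h^2K+2hn-2\bar K/|K|^2\tag{17}$$

*is a null solution of (4). With $s=|h|^2|K|^2$,*

$$|L|=\frac{s+2}{|K|},\qquad n[L]=\frac{(s-2)n-2(hK+\bar h\bar K)}{s+2}.\tag{18}$$

*Every null solution is a constant multiple of $K$ or of one such $L$.*

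*Proof.* By (8), $A\times n-dn$ is orthogonal to $n$ and $K$, so it equals $\omega K$ for a one-form $\omega$. Its product with $\bar K$ shows that $\omega$ is the right side of (16). Compatibility of (4) gives $d\omega=0$. Hence $h$ exists, and $n+hK$ solves (4).

The vector (17) is the only one with $L\cdot K=-2$, $L\cdot(n+hK)=0$ and $L\cdot L=0$. The system (4) preserves these three conditions, so $L$ is a solution.

The norm in (18) is immediate. The second expression is a real unit vector orthogonal to $L$, and its sign is fixed by continuity from $h=0$. As $h(0,0)$ ranges over $\mathbb C$, the direction $n[L](0,0)$ takes every value except $n(0,0)$ exactly once. A null solution is determined up to a factor by its direction at one point, which gives the last claim. ∎

## IV. Spin rogue waves in the 1D anisotropic spin chain

Start from (6) and choose $c_0,\dots,c_{N-1}\in\mathbb C$. Given $(S^{(k)},K^{(k)})$, let $h_k$ solve (16) with $h_k(0,0)=c_k$, and let $L^{(k)}$ be given by (17). Define

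$$\nu_k=n[L^{(k)}],\qquad S^{(k+1)}=R(\nu_k)S^{(k)},\qquad K^{(k+1)}=\frac{\bar L^{(k)}}{D(\nu_k)\,|L^{(k)}|^2}.\tag{19}$$

By the lemmas, each $S^{(N)}$ is a smooth solution of (1) on the whole plane.

The first step is explicit. From (7) and (16), the function $z:=h_0$ is

$$z=c_0-\int_0^\xi\mu\,d\xi+iab_1b_2x+i\zeta t.\tag{20}$$

Since $n[K^{(0)}]=(\sin\varphi,-\cos\varphi,0)$, the first-order wave is $S^{(1)}=R(\nu_0)S^{(0)}$ with

$$\nu_0=\frac{(|z|^2-\Lambda^2)(\sin\varphi,-\cos\varphi,0)-2\Lambda\,(\mathrm{Re}\,z\cos\varphi,\ \mathrm{Re}\,z\sin\varphi,\ -\mathrm{Im}\,z)}{|z|^2+\Lambda^2}.\tag{21}$$

Let $\langle\mu\rangle$ be the mean of $\mu$ over a period in $\xi$. Then $z$ is a linear function of $(x,t)$ plus a periodic function of $\xi$. The Jacobian of the linear part is $-\Delta$, where

$$\Delta=\langle\mu\rangle\,\{\beta^2+a^2[b_1^2b_2^2-b_3^2(b_1^2+b_2^2)]\}+2a^2\beta^2.\tag{22}$$

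Write $\rho=1+|x|+|t|$, and let $\hat S^{(k)},\hat K^{(k)}$ denote (6) with $\varphi$ replaced by $\varphi+k\pi$.

**Theorem 1.** *Suppose $\Delta\ne0$. For every $N\ge1$ and every $(c_0,\dots,c_{N-1})\in\mathbb C^N$,*

$$|S^{(N)}-\hat S^{(N)}|+|\partial_xS^{(N)}-\partial_x\hat S^{(N)}|=O(1/\rho),\qquad S^{(N)}\not\equiv\hat S^{(N)}.\tag{23}$$

*Different orders or parameters give different solutions.*

*One has $\Delta>0$ whenever $e_3$ is an easy axis, or $b_1=b_2$, or $a=0$. In particular, for every $J$ there is a two-parameter family of spin waves that carry rogue waves of all orders.*

*Proof.* First apply Lemma 1 to the background pair itself. There $D=\Lambda^2$ and $|\hat K^{(k)}|^2=2/\Lambda^2$. By (10), with continuity at $a=0$, the result is

$$(\hat S^{(k)},\hat K^{(k)})\longmapsto(\hat S^{(k+1)},-\tfrac12\hat K^{(k+1)}).\tag{24}$$

All these pairs give the same one-form $dz$ in (16). Since $\Delta\neq0$, we have $|z|\asymp\rho$ for large $\rho$.

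We prove by induction the estimate in (23) at order $k$, together with

$$K^{(k)}=\gamma_kz^{-2k}\,[\hat K^{(k)}+O(1/\rho)]\tag{25}$$

for large $\rho$, where $\gamma_k\ne0$ is constant. Both hold for $k=0$, with $\gamma_0=1$.

Assume them at order $k$. The form $A$ depends only on $S$ and $S_x$, so (16) gives

$$dh_k=\gamma_k^{-1}z^{2k}dz+O(\rho^{2k-1}).$$

For $k\geq1$, integration along rays from the origin yields

$$h_k=\frac{z^{2k+1}}{(2k+1)\gamma_k}+O(\rho^{2k}).$$

For $k=0$ this holds exactly. Thus $|h_k||K^{(k)}|\asymp\rho$, and (17) gives

$$L^{(k)}=\frac{z^{2k+2}}{(2k+1)^2\gamma_k}\,[\hat K^{(k)}+O(1/\rho)],\qquad \nu_k=n[\hat K^{(k)}]+O(1/\rho).\tag{26}$$

By (9) and (11), $S'$ and $S'_x$ are smooth functions of $(S,S_x,n)$. Comparison with (24) therefore gives the estimate in (23) at order $k+1$. It also gives (25), with $\gamma_{k+1}=-(2k+1)^2\gamma_k/2$. This completes the induction.

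By Lemma 2, the non-zero null solutions for $S^{(N)}$ are of two kinds. The multiples of $K^{(N)}$ have size $\asymp\rho^{-2N}$, and all others have size $\asymp\rho^{2N+2}$. So $S^{(N)}$ determines $N$, and in particular differs from the background when $N\ge1$. It also determines the direction of $K^{(N)}$. The involution in Lemma 1 then recovers $S^{(N-1)}$ and $\nu_{N-1}$. Continuing downwards recovers every $\nu_k$, and (18) then gives $c_0,c_1,\dots$ in turn.

It remains to examine $\Delta$. If $a=0$, then $\Delta=\langle\mu\rangle\beta^2>0$. If $b_1=b_2$, then $\Delta=b_1^6(a^2+b_3^2)>0$. In general, $\Delta$ is affine in $\langle\mu\rangle$, which lies between $b_1^2$ and $b_2^2$. Its value at $\langle\mu\rangle=b_1^2$ is

$$b_1^2\beta^2+a^2b_1^2\,[b_1^2(b_2^2-b_3^2)+b_2^2b_3^2],$$

and its value at the other end follows by exchanging the indices 1 and 2. Both values are positive when $|b_3|\le\min(b_1,b_2)$, that is, when $e_3$ is an easy axis. ∎

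The condition $\Delta\neq0$ cannot be dropped. As $a\to\infty$ with $B$ fixed, $\langle\mu\rangle\to(b_1^2+b_2^2)/2$, and

$$2\Delta/a^2\to b_1^2b_2^2(b_1^2+b_2^2)-b_3^2(b_1^2-b_2^2)^2.$$

This limit can be negative, in which case $\Delta$ vanishes for some $a$.

At such a point, some non-zero translation of the plane leaves both $z$ and $\varphi$ (mod $2\pi$) unchanged. Hence $S^{(1)}-\hat S^{(1)}$ is periodic. It is not identically zero: $K^{(1)}$ tends to zero wherever $|z|\to\infty$, whereas (18) bounds each non-zero null solution of a spin wave from below. The first-order solution is then localized near a line and is not a rogue wave.

## V. Energy and peak values of the spin rogue waves

Assume $\Delta\neq0$ throughout this section. The energy density is $\mathcal E=\frac12(|S_x|^2-S\cdot JS)$. It has the same value $\mathcal E^{(0)}$ for all the waves $\hat S^{(k)}$.

**Theorem 2.** *The energy density of $S^{(N)}$ is*

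$$\mathcal E^{(N)}=\mathcal E^{(0)}+\partial_x^2\log\tau_N,\qquad \tau_N=\prod_{k=0}^{N-1}D(\nu_k)\,|L^{(k)}|^2\asymp\rho^{2N(N+1)}.\tag{27}$$

*At every time, the improper integral $\int_{-\infty}^{\infty}(\mathcal E^{(N)}-\mathcal E^{(0)})\,dx$ is zero.*

*Proof.* Consider one application of Lemma 1, and put $\Sigma=S+S'$. The equality $|T'|=|T|$ from (15) gives

$$|S'_x|^2-|S_x|^2=2m\cdot\Sigma_x+(m\cdot S')^2-(m\cdot S)^2.$$

Combining the equation $n_x=v(S)$ with the corresponding equation for $(-n,S')$ gives

$$2n_x=aB\Sigma\times n-\tilde B(S'-S)+[m\cdot(S'-S)]\,n.$$

Take the product with $\tilde B\Sigma$. By (2) and (10),

$$\tilde B\Sigma\cdot(B\Sigma\times n)=B^2\Sigma\cdot(r\times\Sigma)=a(|BS'|^2-|BS|^2).$$

Using (3), we obtain

$$2m_x\cdot\Sigma=S\cdot JS-S'\cdot JS'+(m\cdot S')^2-(m\cdot S)^2.$$

Hence $\mathcal E'-\mathcal E=\partial_x(m\cdot\Sigma)$.

By (8) and (14), $\partial_x\log|K|^2=2m\cdot S$ and $D_x/D=m\cdot(S'-S)$. So $m\cdot\Sigma=\partial_x\log(D|K|^2)$. Summing over the steps (19), and using (26) for the growth, gives (27).

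For the background step (24), $\Sigma$ is parallel to $e_3$ and $m$ is orthogonal to $e_3$. By (23) and (26), each boundary term $m\cdot\Sigma$ therefore tends to zero as $x\to\pm\infty$. ∎

As a check, take the static isotropic spiral of wave number $q$, for which $a=0$ and $b_j=\sqrt q$. With $c_0=0$, formulas (20) and (27) give

$$\tfrac12|S^{(1)}_x|^2=\tfrac12q^2+2\,\partial_x^2\log(1+q^2x^2+q^4t^2).$$

Up to normalization, this is the Peregrine energy density found in [10].

We now turn to the peaks. Let $\theta$ be the angle between $S$ and $e_3$, and put $b_*=\max(b_1,b_2)$. On the background,

$$\tan\theta=\frac{\sqrt\mu}{a},\qquad |S_x|^2=b_3^2\,\frac{b_1^2g_2\cos^2\varphi+b_2^2g_1\sin^2\varphi}{g_2\cos^2\varphi+g_1\sin^2\varphi}.$$

The largest background tilt and curvature are therefore

$$\theta_0=\arctan(b_*/a),\qquad \kappa_0=|b_3|\,b_*,$$

with $\theta_0=\pi/2$ if $a=0$. Also put $\kappa_*=\|\tilde B\|=\max(\kappa_0,b_1b_2)$. In the next statement the phase $\varphi(0)$ is free.

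**Theorem 3.**

(a) *Every rogue wave of order $N$ satisfies $\theta\le(2N+1)\theta_0$. Equality is attained whenever $(2N+1)\theta_0\le\pi$. A complete reversal $S=-e_3$ occurs in some wave of order at most $N$ if and only if $(2N+1)\theta_0\ge\pi$.*

(b) *Every rogue wave of order $N$ satisfies $|S_x|\le\kappa_0+2N\kappa_*$. Unless $e_3$ is the unique easy axis, this bound equals $(2N+1)\kappa_0$ and is attained. If $e_3$ is the unique easy axis, the supremum of $|S_x|$ over all waves of order at most $N$ is $2N\kappa_*+O(1)$.*

*Proof.* *Upper bounds.* By (9),

$$e_3\cdot Re_3=1-2(r_1^2+r_2^2)/D\ge\cos2\theta_0,$$

because $r_1^2+r_2^2\le b_*^2$. So $R$ moves $e_3$ by at most $2\theta_0$. By the triangle inequality on the sphere, one step increases $\theta$ by at most $2\theta_0$. By (11), one step increases $|S_x|$ by at most $|Z|\le2\kappa_*$. Finally, $\kappa_*=\kappa_0$ exactly when $|b_3|\ge\min(b_1,b_2)$, that is, when $e_3$ is not the unique easy axis.

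*Equality.* Take $\varphi(0)=0$ and all $c_k=0$, and put $\vartheta=\arctan(b_2/a)$. At the origin,

$$S^{(0)}=(\sin\vartheta,0,\cos\vartheta),\qquad S^{(0)}_x=b_1b_3e_2,\qquad n[K^{(0)}]=-e_2.$$

By (18) and (19), $\nu_k=-n[K^{(k)}]$ and $n[K^{(k+1)}]=-\nu_k$ there. Thus $\nu_k=e_2$ for all $k$. Each step is a rotation about $e_2$ by $2\vartheta$, with $Z=2b_1b_3e_2$. Hence

$$S^{(N)}(0,0)=\big(\sin(2N+1)\vartheta,\ 0,\ \cos(2N+1)\vartheta\big),\qquad |S^{(N)}_x(0,0)|=(2N+1)\,b_1|b_3|.$$

For $\varphi(0)=\pi/2$ one has $\nu_k=-e_1$, and the same formulas hold with the indices 1 and 2 exchanged. One of these two waves attains $(2N+1)\theta_0$, and one attains $(2N+1)\kappa_0$.

*Reversal.* By Lemma 2, a Darboux step can be made with any prescribed direction $n$ at the origin. It raises the order by one, except for the direction of $K^{(k)}$. That choice lowers the order, or only shifts the phase if $k=0$. So any $j$ steps produce a wave of order at most $j$.

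Suppose $b_*=b_2$ and take $\varphi(0)=0$; the other case is symmetric. Let $S$ lie in the $(1,3)$-plane, and let $S'$ be its rotation about $e_2$ by an angle $\delta\in[0,2\theta_0]$ with $\delta<\pi$. Then $RS=S'$ for

$$r=a\tan(\delta/2)\,e_2+\lambda(S+S'),\qquad\lambda\in\mathbb R,$$

provided $D>0$. This follows from (10) if $a>0$, and directly from (9) if $a=0$.

Such an $r$ can be written as $Bn$ with $|n|=1$, because $a\tan(\delta/2)\le b_2$. If $b_3\ne0$, increase $\lambda$ from zero until $|B^{-1}r|=1$. If $b_3=0$, take $\lambda=0$ and use the free component $n_3$ to normalize $n$.

Starting from the angle $\theta_0$, at most $N$ such steps therefore reach $\pi$ whenever $(2N+1)\theta_0\ge\pi$. The converse follows from the upper bound.

*Unique easy axis.* Here $\kappa_*=b_1b_2$. A number of the steps just described, independent of $N$, brings $S(0,0)$ to the equator. From then on choose $n=e_3$ at the origin. Then $R$ fixes $e_3$, the spin stays on the equator, and $Z=2\kappa_*e_3$. By (11), each further step adds $2\kappa_*$ to $e_3\cdot S_x$. This gives the lower bound $2N\kappa_*-O(1)$. ∎

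## VI. Conclusion

The continuum Heisenberg chain has exact rogue waves of every order for every anisotropy. They are obtained from an elliptic spin wave by one quadrature and one rotation per order. They draw all their energy from the background, and return to it in every space-time direction.

The factor $2N+1$ familiar from the NLSE appears as an exact law for the tilt angle, with no small-amplitude approximation. It follows that the least order able to reverse a spin is $\lceil(\pi/\theta_0-1)/2\rceil$. The same factor governs the curvature, except for waves about a unique easy axis, where only the leading growth has been determined.

I have not shown that every localized solution of (1) belongs to this hierarchy. That question, the higher-order solutions at $\Delta=0$, and the effect of damping remain for future work.
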